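\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\de}{\delta}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Cur}{Cur}
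\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{On semisimple Lie pseudo-bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Lie pseudo-bialgebra structure on a finite
semisimple Lie pseudoalgebra over $U(\fd)$ is quasitriangular. On a
subalgebra of $W(\fd)$ the only such structure is zero. For the
current pseudoalgebra of a simple Lie algebra we prove the required
Whitehead lemma and give a Belavin--Drinfeld classification of all
the structures that are not triangular.
\end{abstract}

\maketitle

\section{Introduction}

Lie pseudoalgebras are a version in several variables of Lie conformal
algebras. Bakalov, D'Andrea and Kac \cite{BDK} described the finite
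semisimple ones over $H=U(\fd)$, with $\fd$ a finite-dimensional Lie
algebra. They are assembled from current pseudoalgebras $\Cur\fg$ and
from subalgebras of the pseudoalgebra $W(\fd)$ of vector fields.

Lie pseudo-bialgebras were defined by Boyallian and Liberati
\cite{BL}, after the conformal case had been treated in \cite{Li}.
Theorem 5.3 of \cite{BL} says that a coboundary $\de_r$ is a
pseudo-bialgebra structure exactly when $r+r^{21}$ and $[[r,r]]$ are
invariant. It does not say whether there are other structures, or
which $r$ occur. In \cite[Remark 4.10]{BL} both the classification and
Whitehead's lemma for $\Cur\fg$ are left open. For $H=\kk[\partial]$,
Gubarev and Kozlov \cite{GK} found the coboundary structures on
$\Cur\fsl_2$ and on the Virasoro conformal algebra. These are the
closest classification results known to us. Operator forms of the
conformal classical Yang--Baxter equation (CYBE) are given in
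\cite{HB}, \cite{XBH}.

In this work we treat all structures, coboundary or not, on all finite
semisimple Lie pseudoalgebras, free or not, for every $\fd$. Our main
result, Theorem \ref{th:main}, states that \emph{each of them is a
coboundary, and is defined by a solution of the CYBE}. The proof has
two parts. In Section \ref{sec:vect} we show that pseudoalgebras of
vector fields carry only the zero structure. The co-Jacobi identity is
essential there, since $\mathrm H^1(L,\wedge^2L)$ can be nonzero for a
simple $L$ (Example \ref{ex:S}). In Section \ref{sec:white} we prove a
Whitehead lemma which includes
$\mathrm H^1(\Cur\fg,\wedge^2\Cur\fg)=0$. In Section \ref{sec:BD} we
list the non-triangular structures on $\Cur\fg$ for every simple
$\fg$. As in the theorem of Belavin and Drinfeld \cite{BD}, the
triangular ones are not listed.

For $H=\kk[\partial]$, the Whitehead lemma is closely related to the
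computation of extensions of conformal modules in \cite{CKW}. Lie
bialgebra structures on Lie algebras of Witt and Hamiltonian type were
shown to be triangular in \cite{NT}, \cite{SS}, \cite{XSS}. Such Lie
algebras appear in Section \ref{sub:fourier}, but our cobrackets are
infinite sums in them, so those results do not apply.

\section{Preliminaries on Lie pseudo-bialgebras}

The field $\kk$ is algebraically closed of characteristic $0$, and
$H=U(\fd)$ with $\dim\fd<\infty$. The coproduct, antipode,
augmentation ideal and canonical filtration of $H$ are denoted by
$\Delta$, $S$, $H_+$ and $F^nH$. For Lie pseudoalgebras, their modules
and tensor products of modules we follow \cite{BDK}, \cite{BL}.

\subsection{Notation and basic identities}

For an $H$-module $M$ put $\ov M=M/H_+M$. In $\ov{M\ot N}$ we have
$hm\ot n=m\ot S(h)n$. Let $M$ be a module over a Lie pseudoalgebra
$L$. An $H$-linear map $\de:L\to M$ is a \emph{cocycle} if
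\[
\de([a*b])=a*\de(b)-(\sigma\ot_H1)\,b*\de(a),
\]
where $\sigma$ is the flip. The \emph{coboundary} of $m\in M$ is the
cocycle $dm(a)=\sum h_im_i$, where $a*m=\sum(h_i\ot1)\ot_Hm_i$. It
depends only on the class of $m$ in $\ov M$. This class is
\emph{invariant} under a subalgebra $B$ if $dm|_B=0$. A Lie
pseudo-bialgebra structure on $L$, or briefly a \emph{structure}, is a
cocycle $\de:L\to\wedge^2L$ satisfying the co-Jacobi identity
$\sum_{c.p.}(\de\ot1)\de=0$, the sum being over cyclic permutations.

For $r\in\ov{L\ot L}$ we write $\de_r=dr$, and we call $r$ \emph{skew}
if $r^{21}=-r$. If $r=a\ot m$, $s=b\ot n$ and
$[a*b]=\sum(f\ot g)\ot_He$, put
\begin{equation}\label{eq:rs}
[r^{12},s^{13}]=\sum e\ot S(f)m\ot S(g)n\ \in\ \ov{L^{\ot3}}.
\end{equation}
This defines a bilinear operation on $\ov{L\ot L}$. Permuting the
factors we get the other brackets of tensors with one common index,
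and $[r^{12},s^{13}]=-[s^{13},r^{12}]$. The element $[[r,r]]$ of
\cite{BL} has class
\[
[[r,r]]=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}].
\]
For skew $r$ this is $\sum_{c.p.}[r^{12},r^{13}]$, which is totally
skew.

\begin{theorem}[{\cite[Theorem 5.3]{BL}}]\label{th:BL}
The map $\de_r$ is a structure if and only if $r+r^{21}$ and $[[r,r]]$
are $L$-invariant.
\end{theorem}

For skew $r$ the proof in \cite{BL} consists of the identity
\begin{equation}\label{eq:cojac}
\textstyle\sum_{c.p.}(\de_r\ot1)\de_r(a)=-\bigl(d[[r,r]]\bigr)(a),
\qquad a\in L.
\end{equation}
A structure is \emph{quasitriangular} if it is $\de_r$ with
$r+r^{21}$ invariant and $[[r,r]]=0$. It is \emph{triangular} if
moreover $r$ can be chosen skew.

\begin{lemma}\label{le:add}
Let $s,t\in\ov{L\ot L}$. Suppose that $t$ is skew and is represented
in $N\ot N$, where $N$ is an $H$-submodule with $\de_s(N)=0$. Then
$[[s+t,s+t]]=[[s,s]]+[[t,t]]$.
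\end{lemma}

\begin{proof}
The mixed terms add up to
\[
[s^{12},t^{13}+t^{23}]+[t^{12}+t^{32},s^{13}]+[t^{12}+t^{13},s^{23}].
\]
Use \eqref{eq:rs} with all pseudobrackets written so that $g=1$. Up to
sign and order of the factors, each of the three summands is then
$(\de_s\ot1)(t)=0$.
\end{proof}

\subsection{Semisimple pseudoalgebras}\label{sub:ss}

The pseudoalgebra $W(\fd)=H\ot\fd$ is defined by
\[
[(1\ot a)*(1\ot b)]=(1\ot1)\ot_H(1\ot[a,b])
+(b\ot1)\ot_H(1\ot a)-(1\ot a)\ot_H(1\ot b).
\]
Put $\Div(h\ot a)=ha\in H$. We regard a Lie algebra $\fg$ as the
subspace $1\ot\fg$ of $\Cur\fg=H\ot\fg$, with
$[a*b]=(1\ot1)\ot_H[a,b]$. In $W(\fd)\ltimes\Cur\fg$ we have
\begin{equation}\label{eq:act}
[(h\ot\partial)*a]=-(h\ot\partial)\ot_Ha,
\qquad \partial\in\fd,\ a\in\fg.
\end{equation}

\begin{theorem}[{\cite[Theorems 13.10 and 13.15]{BDK}}]\label{th:BDK}
A finite simple Lie pseudoalgebra is isomorphic to a subalgebra of
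$W(\fd)$, or to $\Cur\fg$ with $\fg$ simple and finite-dimensional. A
finite semisimple one is a direct sum of finite simple ones and of
pseudoalgebras $A\ltimes\Cur\fg$, with $A$ a subalgebra of $W(\fd)$
and $\fg$ as before.
\end{theorem}

We shall work with a larger class. Let
$\fg=\fg_1\oplus\dots\oplus\fg_l$ with $\fg_i$ simple and
finite-dimensional, and let $m\ge l\ge0$. Let $\pi_i$ be the
projections of the direct sum $W(\fd)^m$, which acts on $\Cur\fg_i$
through $\pi_i$. Put $I=\Cur\fg$, $E=W(\fd)^m\ltimes I$, and
\begin{equation}\label{eq:L}
L=A\ltimes I\subset E,\qquad A\text{ any subalgebra of }W(\fd)^m.
\end{equation}
By Theorem \ref{th:BDK}, every finite semisimple Lie pseudoalgebra has
this form. We denote by $L\wedge I$ the kernel of
$\wedge^2L\to\wedge^2A$. Let $(\ ,\ )$ be the Killing form of $\fg$
and $\Omega_i\in\fg_i\ot\fg_i$ the Casimir tensor. The tensor
$\omega_i=[[\Omega_i,\Omega_i]]$ corresponds to a nonzero multiple of
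the form $(a,[b,c])$ on $\fg_i$.

\subsection{Filtration}\label{sub:filt}

Put $F^nE=(F^{n-1}H\ot\fd^m)\oplus(F^nH\ot\fg)$. Submodules and tensor
products get the induced filtrations, and $(H\ot H)\ot_HM$ is filtered
as $(H\ot1)\ot M$. The maps $\Delta$, $S$ and the pseudobracket
preserve filtrations. The pseudoalgebra $\gr E$ is the one obtained by
replacing $\fd$ by the abelian Lie algebra on the same vector space.
Moreover $\gr L=\gr A\ltimes\gr I$ is again of the form \eqref{eq:L},
and $\gr$ commutes with tensor and exterior powers.

Since $\gr H$ is Noetherian, there are finitely many $a_j\in L$ whose
symbols generate $\gr L$, and then $F^nL=\sum(F^{n-\deg a_j}H)a_j$.
Hence a nonzero $H$-linear map $\de:L\to\wedge^2L$ has a
\emph{degree}, the least $D$ with $\de(F^n)\subset F^{n+D}$ for all
$n$, and $D\ge-\max\deg a_j$. The induced map $\gr\de$ of degree $D$
is nonzero. Taking leading terms, we see that $\gr\de$ is a cocycle,
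or a structure, if $\de$ is. Likewise, if a tensor $T$ has degree $D$,
then $dT$ raises degrees by at most $D$ and induces the coboundary of
the symbol of $T$.

\subsection{The abelian case}\label{sub:fourier}

Let $\fd=V$ be abelian, and put $W=W(V)$ and $\fe=V^m\oplus\fg$. Then
$H$ is the algebra of polynomial functions on $V^*$. We identify $E$
with the space of polynomial maps $V^*\to\fe$, in such a way that
$1\ot v\in W$ is the constant $-v$. Then $E^{\ot n}$ consists of
polynomial maps $T(x_1,\dots,x_n)\in\fe^{\ot n}$, and $f\in H$ acts by
multiplication by $f(x_1+\dots+x_n)$. Passing to $\ov{E^{\ot n}}$ means
restricting to $x_1+\dots+x_n=0$.

For $p,q\in V^*$ define $[\ ,\ ]_{p,q}$ on $\fe$ by
$[v,u]_{q,p}=-[u,v]_{p,q}$ and
\[
[u,v]_{p,q}=\begin{cases}
q(u)v-p(v)u&\text{if $u,v$ lie in the same copy of $V$},\\
q(u)v&\text{if $u$ lies in the $i$th copy of $V$ and $v\in\fg_i$},\\
[u,v]&\text{if $u,v\in\fg$},
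\end{cases}
\]
the other brackets being zero. This is the bracket of a $V^*$-graded
Lie algebra whose components are copies of $\fe$. The copy $u_p$ of
$u$ in degree $p$ acts by
\begin{equation}\label{eq:up}
(u_pT)(x_1,\dots,x_n)=\sum_i[u,\cdot\,]^{(i)}_{p,\,x_i-p}\,
T(x_1,\dots,x_i-p,\dots,x_n),
\end{equation}
where $(i)$ indicates the tensor factor. For $a\in E$ put
$a_p=a(p)_p$. Then $a*T=\sum(f_j\ot1)\ot_HT_j$ is equivalent to
$a_pT=\sum f_j(p)T_j$ for all $p$. Therefore
\[
dT(a)(x_1,\dots,x_n)=(a_{x_1+\dots+x_n}T)(x_1,\dots,x_n),
\]
and the cocycle condition for a map with values in $E\ot E$ reads
\begin{equation}\label{eq:coc}
\de(a_pb)(x,y)=(a_p\de(b))(x,y)-(b_q\de(a))(x,y),\qquad p+q=x+y.
\end{equation}

For $r\in\ov{E\ot E}$ we abbreviate $r(x,-x)$ to $r(x)$. A homogeneous
skew $r$ has antisymmetric values if its degree as a polynomial is
even, and symmetric values if it is odd. An element $a\in W$ is
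divergence free if $x(a(x))=0$ for all $x$. We call
$r\in\ov{W\ot W}$ \emph{divergence free} if $(x\ot1)r(x)=0$ for all
$x$.

Finally, let $B\subset W^m$ be a submodule and put
$B_z=\{b(z):b\in B\}$. There are a free submodule $B'\subset B$ and a
nonzero $f\in H$ with $fB\subset B'$. So for generic $z$ the dimension
of $B_z$ is the rank of $B$. For the same reason, if $\de$ is
$H$-linear on $B$ and $x+y$ is generic, then $\de(b)(x,y)$ depends on
$b$ only through $b(x+y)$.

\section{Pseudoalgebras of vector fields}\label{sec:vect}

Until Theorem \ref{th:vect} we assume that $\fd=V$ is abelian, and
degrees are degrees of polynomials.

\subsection{The CYBE in $W$}

\begin{lemma}\label{le:easy}
{\rm(a)} If $0\ne v\in V$ and $p\in V^*$, then $[v,\cdot\,]_{p,q}$ is
invertible on $V$ for generic $q$.

{\rm(b)} A skew divergence-free $r\in\ov{W\ot W}$ has no terms of
degree $0$ or $1$.
\end{lemma}

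\begin{proof}
(a) The eigenvalues are among $q(v)$ and $(q-p)(v)$.

(b) Degree $0$ is clear. In degree $1$, the trilinear form
$(\xi\ot\eta)r(x)$ is alternating in $x,\xi$ and symmetric in
$\xi,\eta$. Such a form is zero.
\end{proof}

\begin{proposition}\label{pr:cybe}
If $r\in\ov{W\ot W}$ is skew and $[[r,r]]=0$, then $r=0$.
\end{proposition}

\begin{proof}
Suppose $r\neq0$. Taking its top component, we may assume that it is
homogeneous of degree $d$. Put $R_x\xi=(1\ot\xi)r(x)$ for
$\xi\in V^*$, so that $\eta(R_x\xi)=-\xi(R_{-x}\eta)$. The equation
says that for $x+y+z=0$
\begin{equation}\label{eq:cyc}
\zeta\bigl([R_x\xi,R_y\eta]_{x,y}\bigr)
+\xi\bigl([R_y\eta,R_z\zeta]_{y,z}\bigr)
+\eta\bigl([R_z\zeta,R_x\xi]_{z,x}\bigr)=0 .
\end{equation}
Put $z=0$ and $\eta=\xi$. The last two terms add up to
$x(R_0\zeta)\,(\xi(R_{-x}\xi)+\xi(R_x\xi))=0$, and the first is
$\pm2x(R_x\xi)\zeta(R_x\xi)$. So $r$ is divergence free, and $d\ge2$.

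Now fix $x$ and let $y=-x-z$. The last two terms of \eqref{eq:cyc}
vanish to order $d$ at $z=0$. Hence so does
\[
\pm[R_x\xi,R_y\eta]_{x,y}=z(R_x\xi)R_{x+z}\eta-z(R_{x+z}\eta)R_x\xi .
\]
The term linear in $z$ shows that $R_x$ has rank at most $1$. A
nonzero antisymmetric tensor has rank at least $2$, so $d$ is odd and
$d\ge3$. Then the quadratic term vanishes too. Choose $\xi$ such that
the map $a(x)=R_x\xi$ is nonzero, and take $\eta=\xi$. We get
$z(a)\,\partial_za=z(\partial_za)\,a$, where $\partial_z$ is the
directional derivative. Thus all derivatives of $a$ are proportional
to $a$, and the line $\kk a(x)$ does not depend on the generic point
$x$. This contradicts $x(a(x))=0$.
\end{proof}

\subsection{Linear vector fields}

The group $GL(V)$ acts on $H$, and on $W^{\ot n}$ by
\[
(gT)(x_1,\dots,x_n)=g^{\ot n}\,T(x_1\circ g,\dots,x_n\circ g).
\]
These actions respect the pseudobracket. We write $N\cdot T$ for the
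derived action of $N\in\End V$.

Let $B\ne0$ be a graded subalgebra of $W$. Let $\cN(B)$ be the set of
operators $N=v\ot\xi:w\mapsto\xi(w)v$, where $\xi\in V^*$ and
$v=a(\xi)$ for some homogeneous $a\in B$. If $a$ has degree $e$, then
$a_{s\xi}=s^ev_{s\xi}$ for $s\in\kk$, and \eqref{eq:up} gives
\begin{equation}\label{eq:exp}
v_{s\xi}T=vT-s\bigl(N\cdot T+n\tr(N)\,T\bigr)+O(s^2),
\qquad T\in W^{\ot n},
\end{equation}
where $vT$ is the action of $v\in H$. In particular
$N\cdot B\subset B$. If $B$ is divergence free, then $N^2=0$.

\begin{lemma}\label{le:inv}
{\rm(a)} If $T\in\ov{W^{\ot n}}$ is $B$-invariant, then
$N\cdot T+(n-1)\tr(N)T=0$ for all $N\in\cN(B)$.

{\rm(b)} If $B$ is not divergence free, then $B=H\ot V'$ for a
subspace $V'\subset V$, and for $n\ge2$ there is no nonzero
$B$-invariant in $\ov{W^{\ot n}}$.

{\rm(c)} If $B$ is divergence free, then a skew divergence-free
$r\in\ov{W\ot W}$ annihilated by $\cN(B)$ is zero.
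\end{lemma}

\begin{proof}
(a) If $\sum x_i=0$, then $v_{s\xi}T$ vanishes at
$(x_1+s\xi,x_2,\dots,x_n)$. At this point $vT=s\tr(N)T$. Now take the
coefficient of $s$ in \eqref{eq:exp}.

(b) Let $V'$ be the space of constants in $B$. For $a,b\in B$ it
contains
\[
-(a_xb)(0)=x(a(x))\,b(-x)+x(b(-x))\,a(x).
\]
Take $a$ homogeneous and not divergence free. The choice $b=a$ gives
$a(x)\in V'$ for generic $x$, and then $b(-x)\in V'$ for every $b$. So
$B=H\ot V'$. A projection $P$ onto $V'$ is a sum of elements of
$\cN(B)$. It acts on $\ov{W^{\ot n}}$ diagonalizably with nonnegative
integer eigenvalues, and $\tr P=\dim V'>0$. Now apply (a).

(c) We may assume that $r$ is homogeneous of degree $d\ge2$. Take a
homogeneous $a\ne0$ in $B$ and generic $x,y$, and put $v=a(x)$,
$w=a(y)$. Then $x(v)=y(w)=0$ and $x(w)y(v)\ne0$. The operator
\[
Q=\frac{[v\ot x,\,w\ot y]}{x(w)y(v)}
\]
satisfies $Qv=v$, $Qw=-w$, $x\circ Q=-x$, and vanishes on
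$\ker x\cap\ker y$. From $Q\cdot r=0$ and Euler's identity we get
$(Q\ot1+1\ot Q)r(x)=d\,r(x)$. So either $r(x)=0$, or $d=2$ and
$r(x)\in\kk\,v\ot v$. In the second case $r(x)$ is also antisymmetric,
hence zero.
\end{proof}

The next lemma adapts Cartan's homotopy formula. Put
$(N\cdot\de)(b)=N\cdot\de(b)-\de(N\cdot b)$.

\begin{lemma}\label{le:cartan}
Let $\de:B\to\wedge^2B$ be a cocycle and $N\in\cN(B)$. Then
$N\cdot\de+\tr(N)\de=\de_r|_B$ for a skew $r\in\ov{W\ot W}$, which is
divergence free if $B$ is. In particular $N\cdot\de$ is a cocycle
$B\to\wedge^2B$.
\end{lemma}

\begin{proof}
Keep the notation $a,e,\xi,v$. By \eqref{eq:coc} and \eqref{eq:exp},
for all $b\in B$,
\begin{equation}\label{eq:cart}
(b_{x+y-s\xi}\,\de(a))(x,y)
=-s^{e+1}\bigl(N\cdot\de+\tr(N)\de\bigr)(b)(x,y)+O(s^{e+2}).
\end{equation}
The left side involves $\de(a)$ only at pairs with sum $s\xi$. Write
\[
\de(a)(x+s\xi/2,\,-x+s\xi/2)=\textstyle\sum_js^j\rho_j(x).
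\]
Each $\rho_j$ is skew. If all of them vanish, take $r=0$. Otherwise
let $\rho_j$ be the first nonzero one, which is divergence free if $B$
is. The left side of \eqref{eq:cart} equals
$s^j\de_{\rho_j}(b)(x,y)+O(s^{j+1})$. By Lemma \ref{le:inv},
$\de_{\rho_j}|_B\neq0$. Hence $j\ge e+1$, and we take $r=-\rho_{e+1}$.
\end{proof}

\subsection{Vanishing of the cobracket}

\begin{proposition}\label{pr:one}
Every structure $\de$ on a graded subalgebra $B\ne0$ of $W$ is zero.
\end{proposition}

\begin{proof}
Suppose first that $B=H\ot V'$, and let $P$ be a projection onto $V'$.
The operator $\de\mapsto P\cdot\de+\tr(P)\de$ on
$\Hom_H(B,\wedge^2B)=\Hom(V',\wedge^2B)$ is diagonalizable, and its
eigenvalues are integers $\ge 1+\dim V'$. It preserves the space of
cocycles, so it is bijective on that space. By Lemma \ref{le:cartan},
$\de=\de_r|_B$ with $r$ skew. By \eqref{eq:cojac}, $[[r,r]]$ is
$B$-invariant, hence zero by Lemma \ref{le:inv}(b). Proposition
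\ref{pr:cybe} gives $r=0$.

By Lemma \ref{le:inv}(b), we may now assume that $B$ is divergence
free.

\emph{Step 1. If $r$ is skew and divergence free and $\de_r|_B$ is a
structure on $B$, then $r=0$.} Let $N\in\cN(B)$. By \eqref{eq:cojac}
and Lemma \ref{le:inv}(a), the element
$[[e^{tN}r,e^{tN}r]]=e^{tN}[[r,r]]$ does not depend on $t$. If the
polynomial $e^{tN}r$ had positive degree in $t$, its leading
coefficient would be a nonzero skew solution of the CYBE, against
Proposition \ref{pr:cybe}. So $N\cdot r=0$, and Lemma \ref{le:inv}(c)
applies.

\emph{Step 2. The map $\de$ commutes with $e^{tN}$ for all
$N\in\cN(B)$.} The maps $e^{tN}\de\,e^{-tN}$ are structures on $B$.
They depend polynomially on $t$, because $B$ is finitely generated.
The leading coefficient $N^k\cdot\de/k!$ is again a structure. If
$k\ge1$, it is zero by Step 1 and Lemma \ref{le:cartan}, applied to
the cocycle $N^{k-1}\cdot\de$. So the polynomial is constant.

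\emph{Step 3.} Let $a,b\in B$ be nonzero and homogeneous, let $x,y$ be
generic, and put $v=a(x)$. By Step 2, $\de$ commutes with
$g=1-(v\ot x)/y(v)$. This operator is the identity on $\ker x$, and
\[
x\circ g=x,\qquad y\circ g=y-x,\qquad
[v,\cdot\,]_{x,y}=[v,\cdot\,]_{x,y-x}=y(v)\,g .
\]
Elements of $B$ vanish at $0$, so $\de(b)(0,y)=0$. The first factor of
$\de(b)(x,y-x)$ lies in $\ker x$. Therefore
\[
(a_x\de(b))(x,y)=y(v)\,(g\ot g)\,\de(b)(x,y-x)=y(v)\,\de(gb)(x,y).
\]
The elements $y(v)\,gb$ and $a_xb$ of $B$ have the same value
$y(v)g(b(y))$ at $x+y$. Hence
\[
(a_x\de(b))(x,y)=\de(a_xb)(x,y).
\]
Comparing with \eqref{eq:coc} for $p=x$, $q=y$, we find
$(b_y\de(a))(x,y)=0$. Exchanging the roles of $(a,x)$ and $(b,y)$
gives $(a_x\de(b))(x,y)=0$, that is, $\de(a_xb)(x,y)=0$. When $b$ runs
over a finite set of homogeneous generators, the values $(a_xb)(x+y)$
span $g(B_y)$, which is all of $B_{x+y}$ by dimension. So $\de=0$.
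\end{proof}

\begin{theorem}\label{th:vect}
Let $\fd$ be any finite-dimensional Lie algebra. The only Lie
pseudo-bialgebra structure on a subalgebra $A$ of $W(\fd)^m$ is zero.
\end{theorem}

\begin{proof}
By Section \ref{sub:filt} we may assume that $\fd=V$ is abelian and
$A$ is graded. Let $\de$ be a structure on $A$.

Let $\pi$ be the projection onto the sum of some of the copies of $W$,
and put $K=A\cap\ker\pi$. Choose $a\in K$ with $\pi_i(a)\ne0$ whenever
$\pi_i(K)\ne0$. By Lemma \ref{le:easy}(a), for generic $p,q$ the map
$[a(p),\cdot\,]_{p,q}:K_q\to K_{p+q}$ is injective, hence bijective.
By \eqref{eq:coc}, $(\pi\ot\pi)\de(a_pb)=0$ for $b\in K$. It follows
that $(\pi\ot\pi)\de(K)=0$, so $\de$ induces a structure on $\pi(A)$.

Proposition \ref{pr:one} now gives $(\pi_i\ot\pi_i)\de=0$ for all $i$.
To treat $(\pi_i\ot\pi_j)\de$ we may assume $m=2$. Let $B_i$ be the
intersection of $A$ with the $i$th copy of $W$, and put
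$\gamma=(\pi_1\ot\pi_2)\de$. Since the diagonal components vanish,
$\de=\gamma-\gamma^{21}$ and $\gamma(A)\subset B_1\ot B_2$. We may
assume that $B_1$ and $B_2$ are nonzero.

Fix $b\in B_2$ and $q$ with $b(q)\ne0$. For $a\in B_1$ we have
$a_pb=0$, and \eqref{eq:coc} at the point $(x,y+q)$ gives
\[
\gamma(a)(x,y)=[a(x+y),\cdot\,]^{(1)}_{x+y,-y}\,\rho(y),\qquad
\rho(y)=\bigl([b(q),\cdot\,]^{(2)}_{q,y}\bigr)^{-1}\gamma(b)(-y,y+q).
\]
For $\eta\in V^*$ consider the rational map $c(y)=(1\ot\eta)\rho(-y)$,
and put $c_y=c(y)_y$. In the graded Lie algebra of Section
\ref{sub:fourier} we have $(1\ot\eta)\gamma(a)(x,-y)=[a_{x-y},c_y]$.
The component of the co-Jacobi identity in $B_1\ot B_2\ot B_2$ says
that $(\gamma\ot1)\gamma(a)$ is symmetric in its last two factors.
Hence $[[a_p,c_y],c_z]=[[a_p,c_z],c_y]$, or $[a_p,[c_y,c_z]]=0$, for
generic $p,y,z$. Two applications of Lemma \ref{le:easy}(a) give
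$c=0$. Thus $\de$ vanishes on the ideal $B_1$.

Now \eqref{eq:coc} gives $a_p\gamma(u)=0$ for all $a\in B_1$ and
$u\in A$. Here $a_p$ acts only on the first factor, so $\gamma=0$ by
Lemma \ref{le:easy}(a).
\end{proof}

\section{A Whitehead lemma}\label{sec:white}

In this section $L=A\ltimes I$ is as in \eqref{eq:L} and $\fd$ is
arbitrary. We use the classical fact that
$\Hom_{\fg}(\fg_i\ot\fg_i,\fg_i)$ is spanned by the bracket, unless
$\fg_i=\fsl_n$ with $n\ge3$. In that case a basis is formed by the
bracket and $a\circ b=ab+ba-\frac2n\tr(ab)$, and the form
$(a,b\circ c)$ is totally symmetric. In the other cases, terms with
$\circ$ are to be omitted below.

\begin{lemma}\label{le:inv2}
Let $M_n$ be the kernel of $\wedge^nL\to\wedge^nA$. There is no
nonzero $I$-invariant in $\ov{M_2}$, and every $I$-invariant in
$\ov{M_3}$ is a linear combination of the $\omega_i$.
\end{lemma}

\begin{proof}
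Assume first that $\fd$ is abelian. Since $\ov{I\ot N}\simeq\fg\ot N$
for every $H$-module $N$, the space $\ov{M_n}$ embeds in
$\ov{E^{\ot n}}$. An invariant $T$ is killed by $a_0$ for all
$a\in\fg$, so its values are $\fg$-invariant tensors.

For $n=2$ we have $T=\sum\varphi_i(x)\Omega_i$. Invariance gives
$\varphi_i(x)=\varphi_i(x-p)$. So $T$ is constant and symmetric, hence
zero.

For $n=3$, the component of $T$ in $V^m\ot V^m\ot\fg$ is zero, and the
one in $V^m\ot\fg\ot\fg$ has the form $\sum w_i(x,y,z)\ot\Omega_i$.
Invariance gives $w_i(x,y-p,z)=w_i(x,y,z-p)$ for $x+y+z=p$. So $w_i$
depends only on $x$, and it vanishes by skew-symmetry in the last two
factors. Thus $T$ is a sum of trilinear forms
\[
\mu_i(x,y,z)\,(a,[b,c])+\nu_i(x,y,z)\,(a,b\circ c),
\qquad a,b,c\in\fg_i .
\]
Act by an element of a Cartan subalgebra $\fh_i$ of $\fg_i$, and
evaluate on triples $(h,e_\alpha,e_{-\alpha})$ with $h\in\fh_i$. The
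two forms are linearly independent on such triples, so we find in the
same way that $\mu_i$ and $\nu_i$ depend only on $x$. By skew-symmetry
they also depend only on $y$. So they are constant, and $\nu_i=0$.

For general $\fd$, represent a nonzero invariant class by a tensor $T$
of least possible degree. The symbol of $T$ is invariant and is
nonzero in $\ov{\gr M_n}$. By the abelian case $n=3$, the degree is
$0$, and $T$ is a combination of the $\omega_i$.
\end{proof}

\begin{theorem}\label{th:white}
Every cocycle $\de:L\to L\wedge I$ equals $\de_r$ for a unique
$r\in\ov{L\wedge I}$. In particular
$\mathrm H^1(\Cur\fg,\wedge^2\Cur\fg)=0$ for every finite-dimensional
semisimple $\fg$.
\end{theorem}

\begin{proof}
Uniqueness is contained in Lemma \ref{le:inv2}. If $\gr\de$ is a
coboundary, it is the coboundary of a homogeneous element. Subtracting
the coboundary of a lift of that element lowers the degree of $\de$,
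and degrees are bounded below. So we may assume that $\fd=V$ is
abelian and $A$ is graded.

\emph{Step 1.} The map $\fg\to\ov{L\wedge I}$ induced by $\de$ is an
ordinary cocycle with values in a locally finite $\fg$-module. By the
classical Whitehead lemma we can subtract a coboundary and assume that
$\de(a)(x,-x)=0$ for $a\in\fg$. Then \eqref{eq:coc} with $p=0$ says
that $\de$ commutes with the action of $\fg$. Consequently
\begin{align}
\de(a)(x,y)&=\rho(x,y)\ot a-a\ot\rho(y,x)+c(x,y)(a),&&a\in\fg_i,
\notag\\
\de(u)(x,y)&=\textstyle\sum_j\varphi_{u,j}(x,y)\,\Omega_j,&&u\in A.
\label{eq:du}
\end{align}
Here $\rho\in A\ot H$, and $c$ is a polynomial with values in
$\Hom_\fg(\fg_i,\fg_i\ot\fg_i)$. Both depend on $i$, which we fix in
Steps 2 and 3.

\emph{Step 2. We have $\rho=0$.} Put $\theta(x,p)=\rho(x,p-x)$, so
that $\theta(\cdot,p)\in A$. Consider the component of \eqref{eq:coc}
in $V^m\ot\fg_i$. For a pair of elements of $\fg_i$ it reads
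$\theta(x,p+q)=\theta(x,p)+\theta(x,q)$. So $\theta$ is linear in its
second argument. For the pair $u\in A$, $a\in\fg_i$ it reads
\begin{equation}\label{eq:theta}
[u(p),\theta(x-p,q)]_{p,\,x-p}=\theta\bigl(x,\ q(v)p+x(v)q\bigr),
\qquad v=\pi_iu(p).
\end{equation}
Define $t\in\ov{W\ot W}$ by $(1\ot q)t(x)=\pi_i\theta(x,q)$. The $i$th
component of \eqref{eq:theta} says that $t$ is invariant under
$B=\pi_i(A)$.

We claim that $t=0$. This is clear if $B=0$, and follows from Lemma
\ref{le:inv}(b) if $B$ is not divergence free. Otherwise $t$ is
divergence free and $t(0)=0$. By Lemma \ref{le:inv}(a),(c), it is then
enough to show that $s=t+t^{21}$ vanishes. Write
$s(w;p,q)=(p\ot q)s(w)$. Choose $h\in\fg_i$ with $(h,h)\ne0$, put
$a=b=h$ in \eqref{eq:coc}, and apply $(h,\cdot)\ot(h,\cdot)$. The
terms containing $c$ disappear, and we are left with
$s(x-p;p,q)=s(y-p;p,q)$. That is,
\[
s(w;p,q)=s(q-p-w;p,q).
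\]
The terms of bidegree $(1,1)$ in $(p,q)$ show that $s$ is even in $w$,
and hence symmetric in $p,q$. The terms of bidegree $(2,1)$ show that
$(\partial_\xi s)(w;p,q)$ is alternating in $\xi,p$. Being also
symmetric in $p,q$, it is zero. So $s=s(0)=0$, which proves the claim.

Now take $u=\theta(\cdot,q)$ in \eqref{eq:theta}. As $\pi_iu=0$, we
get $[u(p),u(x-p)]_{p,x-p}=0$. So $u=0$ by Lemma \ref{le:easy}(a).

\emph{Step 3.} Identify $a\ot b\in\fg_i\ot\fg_i$ with the operator
$(b,\cdot)a$, and write
\[
C_{p,z}(a,v):=c(p+z,-z)(a)\,v=\mu(p,z)[a,v]+\nu(p,z)\,a\circ v .
\]
For $a,b\in\fg_i$, condition \eqref{eq:coc} becomes
\begin{multline*}
C_{p+q,z}([a,b],v)=[a,C_{q,z}(b,v)]-C_{q,z+p}(b,[a,v])\\
-[b,C_{p,z}(a,v)]+C_{p,z+q}(a,[b,v]).
\end{multline*}
If $\fg_i=\fsl_n$ with $n\ge3$, take $a=E_{11}+E_{22}-2E_{33}$,
$b=E_{12}$ and $v=E_{21}$. We obtain $\nu(p,z+q)=\nu(p,z)$. So the
coefficient of the symmetric tensor $a\circ(\cdot)$ in $\de(a)(x,y)$
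is a function of $x+y$. Since $\de(a)$ is skew, $\nu=0$.

Next let $a=v$ and $b$ be opposite root vectors. We obtain
$\mu(p+q,z)=\mu(q,z)+\mu(p,z+q)$. Hence $\mu(p,z)=\psi(p+z)-\psi(z)$
with $\psi(p)=\mu(p,0)$. This means that on $\Cur\fg_i$ the map $\de$
is the coboundary of $-\psi(x)\Omega_i$, and therefore also of the
skew part of this element. The latter coboundary commutes with $\fg$
and vanishes on $\Cur\fg_j$ for $j\ne i$. Subtracting it for each $i$,
we may assume that $\de(I)=0$, and \eqref{eq:du} still holds.

\emph{Step 4.} By \eqref{eq:coc} we now have $a_p\de(u)=0$ for
$a\in\fg$ and $u\in A$. So
$\varphi_{u,j}(x-p,y)=\varphi_{u,j}(x,y-p)$, and $\varphi_{u,j}$ is a
function of $x+y$. Since $\de(u)$ is skew, $\de(u)=0$.
\end{proof}

\section{Semisimple Lie pseudo-bialgebras}

We can now prove the main result.

\begin{theorem}\label{th:main}
Every Lie pseudo-bialgebra structure on a finite semisimple Lie
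$U(\fd)$-pseudoalgebra is quasitriangular.

More precisely, let $L=A\ltimes I$ be as in \eqref{eq:L}. The map
$r\mapsto\de_r$ is a bijection from the set of $r\in\ov{L\wedge I}$
satisfying
\begin{equation}\label{eq:mcybe}
[[r,r]]=-\sum_{i=1}^lc_i^2\,\omega_i
\quad\text{for some $c_i\in\kk$, with $c_i=0$ if }\Div\pi_i(A)\ne0,
\end{equation}
onto the set of all structures on $L$. For such $r$, the element
$\tilde r=r+\sum c_i\Omega_i$ has invariant symmetric part and
satisfies $\de_{\tilde r}=\de_r$ and $[[\tilde r,\tilde r]]=0$.
\end{theorem}

\begin{proof}
Let $\de$ be a structure and let $\pi:L\to A$ be the projection. The
ideal $I$ acts trivially on $L/I$ and $\fg=[\fg,\fg]$, so the cocycle
condition gives $(\pi\ot\pi)\de(I)=0$. Thus $\de$ induces a structure
on $A$, which is zero by Theorem \ref{th:vect}. Hence $\de$ takes
values in $L\wedge I$. By Theorem \ref{th:white}, $\de=\de_r$ for a
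unique $r\in\ov{L\wedge I}$.

For any $r\in\ov{L\wedge I}$, the class $[[r,r]]$ is totally skew and
is killed by $\pi^{\ot3}$, so it lies in $\ov{M_3}$. By Theorem
\ref{th:BL} and Lemma \ref{le:inv2}, $\de_r$ is a structure if and
only if $[[r,r]]$ is an $L$-invariant combination of the $\omega_i$.

Let $T\in\fg_i^{\ot n}$ be $\fg$-invariant. Then $dT(I)=0$. By
\eqref{eq:act}, an element $h\ot\partial$ of the $i$th copy of
$W(\fd)$ acts by
\[
(h\ot\partial)*T=-(h\ot1)\ot_H\partial T+n\,(h\partial\ot1)\ot_HT .
\]
So $dT(u)=(n-1)\Div(\pi_iu)\,T$ for $u\in A$. For $n=3$ this gives
\eqref{eq:mcybe}. For $n=2$ it shows that $\sum c_i\Omega_i$ is
$L$-invariant. Lemma \ref{le:add} then gives
$[[\tilde r,\tilde r]]=[[r,r]]+\sum c_i^2\omega_i=0$.
\end{proof}

\begin{example}\label{ex:S}
Whitehead's lemma for $\wedge^2L$ fails for some simple
pseudoalgebras. Let $\fd=V'\oplus\kk v$ be abelian with $\dim V'=3$,
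and let $B$ consist of all divergence-free elements of $H\ot V'$. This
is the simple current pseudoalgebra over $S(V',0)$ of \cite{BDK}. Take
$0\ne\beta\in\wedge^3V'$ and put $r(x)=x(v)\,\iota_x\beta$, where
$\iota_x$ is the contraction. Then $r$ is skew and divergence free.
For $b\in B$, the tensor $\de_r(b)(x,y)$ lies in
$(V'\cap\ker x)\ot(V'\cap\ker y)$. So $\de_r|_B$ is a cocycle with
values in $\wedge^2B$. If it were the coboundary of $r'\in\wedge^2B$,
Lemma \ref{le:inv} would give $r(x)=r'(x)$. But $r'(x)$ vanishes to
second order along the annihilator of $V'$, and $r(x)$ does not. Hence
$\mathrm H^1(B,\wedge^2B)\ne0$.
\end{example}

\begin{example}
In Theorem \ref{th:main} one cannot replace $L\wedge I$ by
$\wedge^2I$. Let $V=\kk$ and $L=W\ltimes\Cur\fsl_2$, and let $e,f,h$
be the standard basis of $\fsl_2$. Put
$u(x)=(1,xh/2)\in V\oplus\fsl_2$. Then $[u_p,u_q]=(q-p)u_{p+q}$ and
$[u_p,e_q]=(p+q)e_{p+q}$. For $r=u\ot e-e\ot u$ the CYBE reduces to
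$(y-x)-(y+z)+(z+x)=0$. So $\de_r$ is a triangular structure (compare
the constructions in \cite{HB}).
\end{example}

\section{Pseudo Belavin--Drinfeld classification}\label{sec:BD}

\subsection{Subalgebras of current pseudoalgebras}

The \emph{coefficient space} of a subalgebra $B\subset\Cur\fs$ is the
smallest subspace $\fm\subset\fs$ with $B\subset H\ot\fm$. It is a Lie
subalgebra of $\fs$, as one sees by applying linear functionals to the
two copies of $H$ in $[u*u']\in H\ot H\ot\fm$.

\begin{lemma}\label{le:full}
Let $\fs$ be a finite-dimensional semisimple Lie algebra. A subalgebra
$B\subset\Cur\fs$ with coefficient space $\fs$ is equal to $\Cur\fs$.
\end{lemma}

\begin{proof}
Let $\fs_j$ be the simple ideals of $\fs$, with Killing forms
$\kappa_j$, and put $\cR=\prod_j\End\fs_j$. The finite-dimensional
local algebra $X_n=(F^nH)^*$ acts on $F^nH$ by
$y\cdot g=\langle y,S(g_{(1)})\rangle g_{(2)}$. Let
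$\cS\subset X_n\ot\cR$ be the algebra of all elements that preserve
$B_n=B\cap(F^nH\ot\fs)$.

For $u=\sum f_\alpha\ot a_\alpha\in B$ and $x\in H^*$, put
\[
u_x=\sum_\alpha\langle x,f_\alpha\,\cdot\,\rangle\ot\ad a_\alpha
\ \in\ X_n\ot\cR .
\]
This element lies in $\cS$, because
\[
[u*(g\ot b)]=\sum_\alpha\bigl(f_\alpha S(g_{(1)})\ot1\bigr)\ot_H
\bigl(g_{(2)}\ot[a_\alpha,b]\bigr).
\]
Modulo the maximal ideal of $X_n$ the $u_x$ span $\ad\fs$, which
generates $\cR$. By the Wedderburn--Malcev theorem, $\cS$ contains a
subalgebra conjugate to $1\ot\cR$ in $X_n\ot\cR$. Let $e_{\mu\nu}$ be
the matrix units of its $j$th factor. For $z\in\cS$ we get
$\tr_{\fs_j}(z)\ot1_{\fs_j}=\sum e_{\mu\nu}ze_{\nu\mu}\in\cS$.

Choose $u,u'\in B$ such that
$\gamma=\sum\kappa_j(a_\alpha,a'_\beta)f_\alpha\ot f'_\beta\ne0$. The
trace of $u_xu'_{x'}$ on $\fs_j$ is the functional
$g\mapsto\langle x\ot x',\gamma\Delta(g)\rangle$. Since $H\ot H$ is a
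domain, no $g\ne0$ is killed by all these functionals, so they span
$X_n$. It follows that $\cS=X_n\ot\cR$.

For large $n$, the space $B_n$ has a nonzero projection to
$F^nH\ot\fs_j$. So it contains $J\ot\fs_j$ for a nonzero
$X_n$-submodule $J\subset F^nH$. Some nonzero element of $J$ is killed
by the maximal ideal. Applying the counit shows that this element is a
scalar. Hence $\fs_j\subset B$ for all $j$.
\end{proof}

\subsection{The classification}

Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be simple, with Casimir tensor
$\Omega$. We recall the theorem of Belavin and Drinfeld (\cite{BD},
see also \cite{ES}). An \emph{admissible triple} consists of two sets
$\Gamma_1,\Gamma_2$ of simple roots and a bijective isometry
$\tau:\Gamma_1\to\Gamma_2$, such that each element of $\Gamma_1$ is
carried out of $\Gamma_1$ by some power of $\tau$. Extend $\tau$
linearly, and for positive roots write $\alpha\prec\beta$ if
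$\beta=\tau^n\alpha$ with $n\ge1$. Up to automorphisms of $\fg$, the
solutions in $\fg\ot\fg$ of $r_0+r_0^{21}=\Omega$, $[[r_0,r_0]]=0$ are
\begin{equation}\label{eq:BD}
r_0=r_\fh+\sum_{\alpha>0}f_\alpha\ot e_\alpha
+\sum_{\alpha\prec\beta}(f_\alpha\ot e_\beta-e_\beta\ot f_\alpha).
\end{equation}
Here the root vectors are compatible with $\tau$ and
$(e_\alpha,f_\alpha)=1$. The tensor $r_\fh\in\fh\ot\fh$ satisfies
$(\tau\alpha\ot1+1\ot\alpha)r_\fh=0$ for $\alpha\in\Gamma_1$, and
$r_\fh+r_\fh^{21}$ is the Cartan part of $\Omega$. Let $\{h_i\}$ be a
basis of
\[
\fh_\tau=\{h\in\fh:\ \alpha(h)=(\tau\alpha)(h)
\text{ for all }\alpha\in\Gamma_1\}.
\]

\begin{theorem}\label{th:BD}
Up to automorphisms of $\fg$, the non-triangular Lie pseudo-bialgebra
structures on $\Cur\fg$ are exactly the maps $c\,\de_r$, where
$c\in\kk\setminus\{0\}$ and
\begin{equation}\label{eq:pBD}
r=r_0+\sum_{i,j}t_{ij}h_i\ot h_j,\qquad
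t_{ij}\in H_+,\quad t_{ji}=-S(t_{ij}),
\end{equation}
with $r_0$ given by \eqref{eq:BD}.
\end{theorem}

\begin{proof}
Put $L=\Cur\fg$. By Theorem \ref{th:main}, the non-triangular
structures are the nonzero multiples of the $\de_r$ with
$r+r^{21}=\Omega$ and $[[r,r]]=0$. The elements \eqref{eq:pBD} satisfy
these equations by Lemma \ref{le:add}, since $\fh_\tau$ is abelian and
$\de_{r_0}(\fh_\tau)=0$.

Conversely, let $r=\sum k_ia_i\ot b_i$ be a solution, with $k_i\in H$
and $a_i,b_i\in\fg$. We pass to the operator form of the equation (cf.\
\cite{STS}, \cite{HB}, \cite{XBH}). Let $R$ be the $H$-linear map with
$Rv=\sum(b_i,v)k_ia_i$ for $v\in\fg$. The map attached in the same way
to $r^{21}$ is $1-R$. Identify the class of $ka\ot S(f)b\ot S(g)b'$ in
$\ov{L^{\ot3}}$ with the map
$(v,w)\mapsto(b,v)(b',w)(f\ot g)\ot_Hka$. The three terms of $[[r,r]]$
become $[Rv*Rw]$, $-R[v*Rw]$ and $R[(1-R)v*w]$. So
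\[
[Rv*Rw]=R\bigl([Rv*w]+[v*Rw]-[v*w]\bigr).
\]
Consequently $B=\{(Rv,(R-1)v):v\in L\}$ is a subalgebra of
$\Cur(\fg\oplus\fg)$.

Write $R=R_0+\sum g_jQ_j$, where $R_0,Q_j\in\End\fg$ and $\{g_j\}$ is
a basis of $H_+$. Applying the counit, we see that $R_0$ comes from a
solution $r_0\in\fg\ot\fg$, which we may take in the form
\eqref{eq:BD}. Put $\fa=\sum Q_j(\fg)$. Since $r-r_0$ is skew, the span
of the $Q_j$ is closed under transposition, and so
$r-r_0\in H_+\fa\ot\fa$. It remains to prove that
$\fa\subset\fh_\tau$.

Give $\fg\oplus\fg$ the difference of the two Killing forms. The image
$\fl$ of $\lambda(v)=(R_0v,(R_0-1)v)$ is a Lagrangian subalgebra, and
the product of $\lambda(v)$ with $(a,a)$ is $(v,a)$. The coefficient
space of $B$ is the subalgebra
\[
\fm=\fl+\{(a,a):a\in\fa\},
\]
and $\fm^\perp=\lambda(\fa^\perp)$ is an ideal of $\fm$. The ideal
$[\fm,\rad\fm]$ acts by zero on every finite-dimensional irreducible
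$\fm$-module. So it is orthogonal to $\fm$ for every trace form, and
it lies in $\fm^\perp$. Therefore $\fm/\fm^\perp=\fs\oplus\fz$, with
$\fs$ semisimple and $\fz$ central. The induced form is nondegenerate,
and $\fs\perp\fz$.

By Lemma \ref{le:full}, $B$ maps onto $\Cur\fs$. Applying the counit,
$\fl$ maps onto $\fs$, so the image of $[\fl,\fl]$ in $\fm/\fm^\perp$
is $\fs$. Then $\fs$ is isotropic, which forces $\fs=0$. Hence
$[\fl,\fl]\subset\lambda(\fa^\perp)$. This means that for $a\in\fa$
and $v,w\in\fg$,
\[
0=\bigl(a,\ [R_0v,w]+[v,R_0w]-[v,w]\bigr)
=\bigl([a,R_0v]-R_0[a,v],\ w\bigr).
\]
So $\fa$ is contained in the Lie algebra of the stabilizer $G_0$ of
$R_0$ in the adjoint group.

The rest is the known computation of this stabilizer (cf.\
\cite{KKPS}). By \eqref{eq:BD}, $R_0$ preserves $\fh$ and $\fn_\pm$,
and it is nilpotent on $\fn_+$ and unipotent on $\fn_-$. So $\fn_+$
and $\fn_-$ are the sets of nilpotent elements of $\fg$ in its
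generalized eigenspaces for $0$ and $1$. Thus $G_0$ normalizes both,
and $\fa\subset\fh$. Finally, an element $a\in\fh$ annihilates $r_0$
only if $\alpha(a)=\beta(a)$ whenever $\alpha\prec\beta$. Hence
$\fa\subset\fh_\tau$.
\end{proof}

\begin{example}
For $\fg=\fsl_2$ the triple is empty, and $r=r_0+\varphi h\ot h$ with
$r_0$ the standard solution and $S(\varphi)=-\varphi$. When
$H=\kk[\partial]$, this says that $\varphi$ is an odd polynomial, in
agreement with \cite{GK}.
\end{example}

\begin{remark}
Theorems \ref{th:BDK}, \ref{th:vect} and \ref{th:BD} determine all Lie
pseudo-bialgebra structures on all finite simple Lie
$U(\fd)$-pseudoalgebras, except for the triangular structures on
$\Cur\fg$. By Theorem \ref{th:main}, these are in bijection with the
skew solutions of the CYBE. We do not list them. Already the constant
solutions correspond to the quasi-Frobenius subalgebras of $\fg$ (see
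\cite{ES}), for which no general classification is known.
\end{remark}

\end{document}
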